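# Group sequential tests of convex hypotheses without independent increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group sequential trials are designed using Brownian motion. The justification is that efficient statistics have independent increments and that other statistics can be transformed to have them. This justification fails when the null hypothesis is a system of inequalities, such as no survival benefit at any time. The null distribution closest to the alternative then changes between analyses, and in general no valid statistic has both full information and independent increments. We show that the Brownian design calculations can nevertheless be met. For normal statistics with arbitrary covariance matrix and any two convex hypotheses, define the information at each analysis as the squared distance between the hypotheses. Then every Brownian design with these information levels is attainable: some test does at least as well, at every analysis and uniformly over both hypotheses, in its probabilities of stopping for efficacy and for futility. No larger information levels have this property. The monitoring rule requires no knowledge of later analyses. We illustrate with restricted mean survival time and with stochastic ordering of survival distributions.

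## 1 Introduction

A clinical trial that may stop early is usually planned by replacing its test statistic with a Brownian motion observed at a few information levels. Stopping boundaries [1–3], power and expected sample size all come from this model. Its scope rests on the theorem of Scharfstein et al. [4] and Jennison and Turnbull [5] that efficient statistics for a fixed, smooth parameter have independent increments.

Many useful statistics lack this property, including Gehan's Wilcoxon statistic [6] and differences in restricted mean survival time (RMST) at increasing horizons [7]. Slud and Wei [6] control the type I error in such cases by multivariate integration, and Burdon et al. [8] study when Brownian boundaries are conservative. Van Lancker et al. [9] restore independent increments by combining successive estimators. Tsiatis and Davidian [10] characterize all linear combinations with independent increments and find the best one for a given alternative.

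These transformations are built for a null hypothesis of equality. A claim of benefit, however, should also be improbable when the treatment is harmful. If the effect varies over time, the relevant null hypothesis is a system of inequalities: no gain in RMST at any horizon, or no gain in survival at any time [11]. The combinations in [10] can have negative coefficients, in which case harm can be counted as evidence of benefit.

For a single analysis, testing such convex hypotheses is well understood. The likelihood ratio test between the closest pair of normal distributions is minimax [12, 13]. With identically distributed observations the closest pair does not change as data accrue, and sequential tests for that setting are developed by Juditsky and Nemirovski [14]. With staggered entry and growing follow up, the closest pair does change. There is then no least favorable pair to which the sequential problem can be reduced. To our knowledge, it has not been known whether Brownian operating characteristics can still be achieved.

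In this article, we show that they can, for any number of analyses and with no condition on the correlations or on the growth of information. The proof applies the construction of [10] to many null and alternative means simultaneously and then compares two optimal stopping problems. The comparison adapts the Gaussian interpolation of Slepian [15] and Kahane [16], with the smooth maximum used by Chatterjee [17], to a backward induction. It is related to the comparison of normal and of sequential experiments [18, 19], but it requires an inequality between information matrices only on an orthant.

Section 2 gives the framework and main result. Section 3 discusses construction of the test, general convex hypotheses and estimated covariance matrices. Section 4 treats two examples with a time to event outcome.

## 2 Statistical framework and main result

Let $X_j\in\mathbb R^{m_j}$ contain all statistics computed through analysis $j$, so that $X_j$ is an initial segment of $X_{j+1}$. Suppose that $X_j\sim N(\mu,V_j)$, where $V_j$ is known and positive definite. Here and below, a mean vector is truncated to the appropriate length. Let $b_j$, an initial segment of $b_{j+1}$, be the mean under a target alternative. Vector inequalities are componentwise, and the null hypothesis of main interest is $\mu\le0$.

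Define the information at analysis $j$ by
$$
\mathcal I_j=\max_{a\ge0}\,(2a^Tb_j-a^TV_ja). \tag{1}
$$
These numbers are nonnegative and nondecreasing in $j$. The maximizer $a_j$ satisfies the Kuhn–Tucker conditions
$$
a_j\ge0,\qquad V_ja_j\ge b_j,\qquad a_j^TV_ja_j=a_j^Tb_j=\mathcal I_j. \tag{2}
$$
Without the constraint $a\ge0$, the maximizer would be the vector $V_j^{-1}b_j$ of [10].

A *canonical design* consists of information levels $0\le J_1\le J_2\le\cdots$ and boundaries $-\infty\le c_j^-\le c_j^+\le\infty$. It monitors
$$
B_j=W(J_j)+\theta J_j,
$$
where $W$ is standard Brownian motion. It stops and rejects when $B_j>c_j^+$, and stops and accepts when $B_j\le c_j^-$.

A *history* $v$ of length $j$ is a list $(V_k,b_k,J_k,c_k^-,c_k^+)_{k\le j}$ as above, with $J_k\le\mathcal I_k$ for each $k$. Histories are nonrandom. A *monitoring rule* assigns to every history of length $j$ probabilities of rejecting, accepting and continuing at analysis $j$, as measurable functions of $X_j$. Thus, like an error spending procedure [3], a rule cannot use the number, timing or covariances of later analyses.

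Let $R_v(\mu)$ and $A_v(\mu)$ be the probabilities that a rule has rejected, and has accepted, by the last analysis in $v$. Let $R_v^*(\theta)$ and $A_v^*(\theta)$ be the corresponding probabilities for the canonical design.

**Theorem 1.** *Fix $\theta_0\in\mathbb R$. There is a monitoring rule such that, for every $j$ and every history $v$ of length $j$,*
$$
R_v(\mu)\le R_v^*(\theta),\quad A_v(\mu)\ge A_v^*(\theta)\qquad\text{if }\theta\le\theta_0\text{ and }\mu\le\theta b_j, \tag{3}
$$
$$
R_v(\mu)\ge R_v^*(\theta),\quad A_v(\mu)\le A_v^*(\theta)\qquad\text{if }\theta\ge\theta_0\text{ and }\mu\ge\theta b_j. \tag{4}
$$
*Conversely, if $J_j>\mathcal I_j$ for some $j$, there are boundaries for which no test satisfies (3) and (4).*

With $\theta_0=0$, a single rule respects the canonical error spending throughout $\{\mu\le0\}$ and has at least the canonical cumulative power for every effect size. With $\theta_0=1$, the error spending is again respected, and at the target alternative the stopping time and decision have exactly their canonical joint distribution.

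*Proof.* Subtracting $\theta_0b_j$ from $X_j$, and $\theta_0J_j$ from $B_j$ and $c_j^\pm$, reduces the problem to $\theta_0=0$. We first construct a rule that meets finitely many of the inequalities to within any $\delta>0$.

*Step 1: Requirements.* Index the chosen inequalities by $i$. Requirement $i$ specifies a history $v_i$, a mean $\mu_i$ and a drift $\theta_i$. Put $s_i=-1$ if it comes from (3) and $s_i=1$ if it comes from (4).

If the requirement concerns rejection, put $p_i=R_{v_i}(\mu_i)$ and $\kappa_i=0$. If it concerns acceptance, put $p_i=1-A_{v_i}(\mu_i)$ and $\kappa_i=1$. In both cases $p_i$ is an expected payoff. The payoff is 1 on rejection, 0 on acceptance, and $\kappa_i$ if the trial continues past the last analysis in $v_i$. Define $p_i^*$ in the same way for the canonical design with drift $\theta_i$. The requirement is
$$
s_i(p_i-p_i^*)\ge0 .
$$

The initial segments of the histories $v_i$ form a finite tree, whose root is the empty history $\varnothing$. Let $M(v)$ be the set of $i$ for which $v_i$ equals or extends $v$. Then $M(v)$ is the disjoint union of $\{i:v_i=v\}$ and the sets $M(v')$ over the children $v'$ of $v$.

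*Step 2: Likelihood ratios.* For $v$ of length $j$ and $i,k\in M(v)$, define
$$
Y^1_{v,i}=\mu_i^TV_j^{-1}X_j,\qquad G^1_v(i,k)=\mu_i^TV_j^{-1}\mu_k,
$$
$$
Y^0_{v,i}=\theta_iB_j,\qquad G^0_v(i,k)=\theta_i\theta_kJ_j ,
$$
with all four equal to zero at the root. Superscript 1 refers to the actual experiment and superscript 0 to the canonical one. In either experiment, the likelihood ratio of the $i$th distribution to the mean zero distribution is
$$
L_{v,i}=\exp\{Y_{v,i}-G_v(i,i)/2\}.
$$

If $v'$ is a child of $v$ and $i\in M(v')$, then $Y^1_{v',i}$ and $Y^1_{v,i}$ both have covariance $\mu_i$ with $X_j$. Hence the vector of increments is independent of $X_j$; this is the calculation underlying [10]. Its covariance matrix is $D^1_{v'}=G^1_{v'}-G^1_v$, restricted to $M(v')$. The same holds in the canonical experiment with $D^0_{v'}=G^0_{v'}-G^0_v$.

Call a vector $z$ *concordant* if $s_iz_i\ge0$ for all $i$. For concordant $z\in\mathbb R^{M(v)}$, we have $\beta=\sum z_i\theta_i\ge0$ and $x=\sum z_i\mu_i\ge\beta b_j$. Completing the square and using (2),
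$$
x^TV_j^{-1}x\ \ge\ 2\beta a_j^Tx-\beta^2a_j^TV_ja_j\ \ge\ \beta^2\mathcal I_j\ \ge\ \beta^2J_j .
$$
That is,
$$
z^T(G^1_v-G^0_v)z\ge0\qquad\text{for concordant }z. \tag{5}
$$

*Step 3: A smoothed backward induction.* For $t\in[0,1]$, let $D^t_{v'}=tD^1_{v'}+(1-t)D^0_{v'}$. Let $\xi^t_{v'}$ have components $\exp\{\Delta_i-D^t_{v'}(i,i)/2\}$, where $\Delta\sim N(0,D^t_{v'})$. Starting from the leaves, define for $y\in\mathbb R^{M(v)}$
$$
C_v(t,y)=\sum_{i:\,v_i=v}\kappa_iy_i+\sum_{v'\text{ child of }v}E\,F_{v'}(t,y\xi^t_{v'}), \tag{6}
$$
$$
F_v(t,y)=\log\Big\{\exp\Big(\sum_iy_i\Big)+\exp C_v(t,y)+1\Big\}. \tag{7}
$$
Products of vectors are componentwise, with $y$ restricted to $M(v')$ where needed.

Let $q^R,q^C,q^A$ be the three terms in braces in (7), divided by their sum. They correspond to rejecting, continuing and accepting. Put $g^R=(1,\ldots,1)^T$, $g^C=\nabla C_v$ and $g^A=0$, where gradients are in $y$. Then
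$$
\partial_tF_v=q^C\partial_tC_v,\qquad \nabla F_v=\sum_dq^dg^d, \tag{8}
$$
$$
\nabla^2F_v=q^C\nabla^2C_v+\sum_{\{d,e\}}q^dq^e(g^d-g^e)(g^d-g^e)^T, \tag{9}
$$
where the last sum is over the three pairs of distinct actions.

By (6), $\partial_iC_v$ equals either $\kappa_i$ or $E\{\xi^t_{v',i}(\partial_iF_{v'})(t,y\xi^t_{v'})\}$ for a single child $v'$. Because $E\xi^t_{v',i}=1$, induction using (8) shows that all the $\partial_iC_v$ and $\partial_iF_v$ lie in $[0,1]$. Therefore
$$
g^A\le g^C\le g^R. \tag{10}
$$

*Step 4: Comparison of the experiments.* We use the Gaussian interpolation formula: if $\Delta\sim N\{0,tD^1+(1-t)D^0\}$ and $f$ is twice continuously differentiable, with derivatives of at most exponential growth, then for $0<t<1$
$$
\frac{d}{dt}Ef(\Delta)=\frac12\sum_{i,k}(D^1-D^0)(i,k)\,E\,\partial_i\partial_kf(\Delta).
$$
Apply it to a term of (6), writing $\tilde y=y\xi^t_{v'}$. The terms containing first derivatives in $y$ cancel against the derivative of $-D^t_{v'}(i,i)/2$, leaving
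$$
\partial_t\,EF_{v'}(t,\tilde y)=E\Big\{(\partial_tF_{v'})(t,\tilde y)+\frac12\sum_{i,k}(D^1_{v'}-D^0_{v'})(i,k)\,\tilde y_i\tilde y_k(\partial_i\partial_kF_{v'})(t,\tilde y)\Big\}. \tag{11}
$$
The differentiations are justified by induction from the leaves. Indeed, (8)–(11) show that the first two derivatives in $y$ are bounded and continuous, and that the derivative in $t$ is continuous and bounded by a constant times $\|y\|^2$.

Define the operator
$$
\mathcal L_v=\partial_t+\frac12\sum_{i,k\in M(v)}(G^1_v-G^0_v)(i,k)\,y_iy_k\,\partial_i\partial_k .
$$
For $i,k\in M(v')$, we have $y_iy_k\partial_i\partial_kEF_{v'}(t,\tilde y)=E\{\tilde y_i\tilde y_k(\partial_i\partial_kF_{v'})(t,\tilde y)\}$. Combining this with (11) and $G_{v'}=G_v+D_{v'}$ gives
$$
\mathcal L_vC_v(t,y)=\sum_{v'\text{ child of }v}E\,(\mathcal L_{v'}F_{v'})(t,y\xi^t_{v'}). \tag{12}
$$
By (8) and (9),
$$
\mathcal L_vF_v=q^C\mathcal L_vC_v+\frac12\sum_{\{d,e\}}q^dq^e\,z_{de}^T(G^1_v-G^0_v)z_{de},\qquad z_{de}=y(g^d-g^e). \tag{13}
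$$

Suppose that $y$ is concordant. By (10), either $z_{de}$ or $-z_{de}$ is concordant, so the sum in (13) is nonnegative by (5). The vector $y\xi^t_{v'}$ is also concordant. Induction from the leaves using (12) and (13) now gives $\mathcal L_vC_v\ge0$ at every $v$ and every concordant $y$. At the root, $\mathcal L_\varnothing=\partial_t$. Hence
$$
C_\varnothing(1,y)\ge C_\varnothing(0,y)\qquad\text{for concordant }y. \tag{14}
$$

*Step 5: The two endpoints.* Run the canonical design with $\theta=0$. Since $F_v\ge\max(\sum y_i,\,C_v,\,0)$, Step 2 gives, for $v\ne\varnothing$,
$$
\begin{aligned}
E\{F_v(0,yL^0_v);\text{ reach }v\}\ \ge\ {}&E\Big\{\sum_{i\in M(v)}y_iL^0_{v,i};\text{ reject at }v\Big\}+E\Big\{\sum_{i:\,v_i=v}\kappa_iy_iL^0_{v,i};\text{ continue at }v\Big\}\\
&+\sum_{v'\text{ child of }v}E\{F_{v'}(0,yL^0_{v'});\text{ reach }v'\}.
\end{aligned}
$$
Sum over $v$. The terms involving $F$ telescope, and the likelihood ratios turn the other terms into expected payoffs under the $\theta_i$. Thus
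$$
C_\varnothing(0,y)\ge\sum_iy_ip_i^*. \tag{15}
$$

In the actual experiment, consider the rule that at $v$ takes the three actions with probabilities
$$
(q^R,q^C,q^A)\quad\text{evaluated at }(1,yL^1_v). \tag{16}
$$
Let $p_i(y)$ be its expected payoffs. We have $\partial_iF_v=q^R+q^C\partial_iC_v$, and the factor $\xi^1_{v',i}$ in the expression for $\partial_iC_v$ is the conditional likelihood ratio of the new data. By backward induction, $(\partial_iF_v)(1,yL^1_v)$ is therefore the expected payoff under $\mu_i$, given $X_j$ and given that $v$ is reached. At the root,
$$
\partial_iC_\varnothing(1,y)=p_i(y). \tag{17}
$$

*Step 6: Choice of weights.* For $\omega\ge0$, let
$$
\Psi(\omega)=C_\varnothing(1,s\omega)-\sum_is_i\omega_ip_i^*+\delta\sum_i\omega_i. \tag{18}
$$
The vector $s\omega$ is concordant, so (14) and (15) give $\Psi(\omega)\ge\delta\sum\omega_i$. Hence $\Psi$ attains its minimum over $\omega\ge0$, and all its partial derivatives are nonnegative at a minimizer. By (17), the rule (16) with $y=s\omega$ then satisfies $s_i(p_i-p_i^*)\ge-\delta$ for every $i$. Define it arbitrarily on histories outside the tree.

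*Step 7: All requirements simultaneously.* Represent a rule by the probabilities $\phi^d_v(x)$, given $X_j=x$, of reaching $v$ and taking action $d$ there. These functions are nonnegative and satisfy
$$
\phi^R_{v'}+\phi^C_{v'}+\phi^A_{v'}=\phi^C_v\quad\text{for each child }v'\text{ of }v,\qquad \phi^C_\varnothing=1. \tag{19}
$$
Conversely, normalizing any nonnegative solution of (19) gives a rule that reproduces it almost everywhere.

Give each $\phi^d_v$ the weak-* topology of $L^\infty(\mathbb R^{m_j})$. The constraints are closed, so the set of solutions is compact by the theorems of Banach–Alaoglu and Tychonoff. Each $p_i$ is a finite sum of integrals of these functions against normal densities, and so is continuous. By Step 6, the closed sets $\{s_i(p_i-p_i^*)\ge-\delta\}$, indexed by all requirements and all $\delta>0$, have the finite intersection property. Any point of their intersection satisfies (3) and (4).

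*Step 8: The converse.* Suppose that $J_j>\mathcal I_j$, and take the design whose only test is a level $\alpha$ test at analysis $j$. Its power at $\theta=1$ is $\Phi(J_j^{1/2}-z_\alpha)$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. By (2), the mean $V_ja_j$ is at least $b_j$ and has squared Mahalanobis distance $\mathcal I_j$ from zero. The Neyman–Pearson lemma bounds the power of a level $\alpha$ test at that mean by $\Phi(\mathcal I_j^{1/2}-z_\alpha)$, contradicting (4). $\square$

## 3 Implementation

### 3.1 Choice of monitoring rule

The obvious candidate for a rule applies the canonical boundaries to $Y_j=a_j^TX_j$. By (2), $Y_j$ has variance $\mathcal I_j$, and it has mean $\theta\mathcal I_j$ when $\mu=\theta b_j$. If $V_j^{-1}b_j\ge0$ for every $j$, these are the statistics of [10], and this rule satisfies (3) and (4) with $J_j=\mathcal I_j$. In general, it is valid for efficacy monitoring but falls short in power, and no other transformation restores independent increments without loss.

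**Proposition 1.** *(a) For $j\le k$, $\operatorname{cov}(Y_j,Y_k)\ge\operatorname{var}(Y_j)$. If a canonical design with $J_j=\mathcal I_j$ and no early acceptance is applied to the $Y_j$, its cumulative rejection probabilities are at most $R^*_v(0)$ when $\mu\le0$, and at most $R^*_v(\theta)$ when $\mu=\theta b_j$.*

*(b) Let $\mathcal I_j>0$, and let $Y_j'$ be a possibly randomized function of $X_j$. Suppose that $Y_j'$ is stochastically no larger than $N(0,\mathcal I_j)$ for all $\mu\le0$, and no smaller than $N(\mathcal I_j,\mathcal I_j)$ at $\mu=b_j$. Then $Y'_j=Y_j$ almost surely.*

*Proof.* Pad $a_j$ with zeros. By (2), $\operatorname{cov}(Y_j,Y_k)=a_j^TV_ka_k\ge a_j^Tb_k=\mathcal I_j$. Slepian's inequality [15] states that, with means and variances fixed, increasing the covariances of a normal vector cannot increase the probability that some coordinate exceeds its threshold. Since $a_j^T\mu\le0$ when $\mu\le0$, part (a) follows.

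For (b), the mean $b_j-V_ja_j$ is nonpositive by (2), and under it $Y_j\sim N(0,\mathcal I_j)$. The log likelihood ratio of $b_j$ to this mean is $Y_j-\mathcal I_j/2$. For each $c$, the test $\{Y'_j>c\}$ has no greater size and no smaller power than $\{Y_j>c\}$. By uniqueness in the Neyman–Pearson lemma, the two events agree almost surely. Apply this to all rational $c$. $\square$

For example, take one new statistic at each of two analyses, with unit variances, correlation $\rho\in(1/2,1)$ and $b_2=(1,2)^T$. Then $a_1=1$ and $a_2=(0,2)^T$, so
$$
\operatorname{cov}(Y_1,Y_2)=2\rho>1=\operatorname{var}(Y_1).
$$
By (b), no valid statistics with full information have independent increments. With finite efficacy boundaries, the power in (a) is strictly below the canonical power, because a bivariate normal orthant probability is strictly increasing in the correlation. Theorem 1 shows that this shortfall can be avoided.

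The proof also gives a construction. For any finite list of requirements, minimize (18) and use the stopping probabilities (16). The function (18) is smooth and convex, since (6) and (7) preserve convexity, and its gradient is given by (17). The resulting rule meets the listed requirements to within $\delta$. For a fixed history, a fine enough grid of requirements gives error at most $2\delta$ throughout any bounded set of $(\mu,\theta)$, because normal distributions are uniformly continuous in their means in total variation.

### 3.2 Efficient tests of convex hypotheses

We now consider the Gaussian shift experiment that arises as the local limit of a semiparametric model. Let $\mathcal H_1\subset\cdots\subset\mathcal H_K$ be closed subspaces of a separable Hilbert space, with orthogonal projections $\Pi_j$. At analysis $j$, we observe a Gaussian process $X(g)$, $g\in\mathcal H_j$, with mean $\langle g,h\rangle$ and covariance $\langle g,g'\rangle$, where $h$ is the parameter.

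Let $H_0$ and $H_1$ be nonempty convex sets of parameters, and put
$$
\mathcal D_j=\inf\{\|\Pi_j(h_1-h_0)\|^2:\ h_0\in H_0,\ h_1\in H_1\}.
$$
Write $R_j,A_j,R_j^*,A_j^*$ for the cumulative probabilities at analysis $j$. Call a canonical design *attainable* if some possibly randomized sequential test satisfies, for all $j\le K$,
$$
R_j(h)\le R_j^*(0),\quad A_j(h)\ge A_j^*(0)\qquad(h\in H_0), \tag{20}
$$
$$
R_j(h)\ge R_j^*(1),\quad A_j(h)\le A_j^*(1)\qquad(h\in H_1). \tag{21}
$$

**Theorem 2.** *All canonical designs with information levels $J_1\le\cdots\le J_K$ are attainable if and only if $J_j\le\mathcal D_j$ for every $j$. If, in addition, $H_0$ is a cone, the test can be chosen so that $R_j(\theta h)\ge R_j^*(\theta)$ and $A_j(\theta h)\le A_j^*(\theta)$ for all $h\in H_1$ and $\theta\ge0$.*

*Proof.* Necessity follows as in Step 8, using pairs $(h_0,h_1)$ that approach the infimum.

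For sufficiency, let $g_j$ be the point of least norm in the closure of the convex set $\Pi_j(H_1-H_0)$. Then $\|g_j\|^2=\mathcal D_j$, and $\langle g_j,h_1-h_0\rangle\ge\mathcal D_j$ for all pairs. In particular, $o_j=\sup_{h\in H_0}\langle g_j,h\rangle$ is finite, and it is zero if $H_0$ is a cone.

At analysis $j$, compute the single new statistic
$$
X(g_j)-o_j+\varepsilon^{1/2}\zeta_j,
$$
where the $\zeta_j$ are independent standard normal variables, independent of the data. These statistics have a positive definite covariance matrix. With $b=(\mathcal D_1,\ldots,\mathcal D_K)^T$, their mean is at most 0 on $H_0$ and at least $b$ on $H_1$. In the cone case, it is at least $\theta b$ on $\theta H_1$.

Using only the $j$th statistic in (1) gives $\mathcal I_j\ge\mathcal D_j^2/(\mathcal D_j+\varepsilon)$. Given $r\in(0,1)$, we can therefore choose $\varepsilon$ so that $\mathcal I_j\ge r^2J_j$ for all $j$. Apply Theorem 1 with $\theta_0=0$, information levels $r^2J_j$ and boundaries $rc_j^\pm$. By Brownian scaling, this design at drift $\theta$ behaves as the original design does at drift $r\theta$.

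Average the resulting functions $\phi$ over the $\zeta_j$ to obtain a test in the original experiment. All distributions in that experiment are absolutely continuous with respect to the one with $h=0$. As in Step 7, the tests therefore have a weak-* cluster point as $r\uparrow1$, and the stopping probabilities are weak-* continuous. Since $R_j^*$ and $A_j^*$ are continuous in $\theta$, the cluster point has the stated properties. $\square$

When $H_0$ is a nuisance tangent space and $H_1$ is a single point, $g_j$ is the efficient score and $\mathcal D_j$ is the efficient information. In that case, sufficiency follows from the independent increments theorem [4, 5]. Theorem 2 shows that convexity alone is enough for the design conclusion. It also allows the alternative to be a convex class of effect shapes, so that a single shape need not be targeted.

### 3.3 Estimated covariance matrices

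Fix $K$, the vectors $b_j$ and $\theta_0$. Suppose that the statistics in a trial of size $n$ satisfy
$$
X_{K,n}-\mu_n\ \longrightarrow\ N(0,V_K)\quad\text{in distribution}.
$$
The nonrandom vectors $\mu_n$ may be unbounded, and $V_K$ may be singular. Suppose also that a consistent estimator of $V_j$ is available at analysis $j$.

Define $\mathcal I_j$ by (1) with a supremum, and assume that $\mathcal I_1>0$ and $\mathcal I_K<\infty$. Let the boundaries $c_j^\pm$ be functions of $(J_1,\ldots,J_j)$ that are continuous at $(\mathcal I_1,\ldots,\mathcal I_j)$.

**Corollary 1.** *There are tests indexed by $\varepsilon>0$, constructed without knowledge of $V_K$ or $\mu_n$, that satisfy (3) and (4) for the design with $J_j=\mathcal I_j$, up to an error that vanishes as $n\to\infty$ and then $\varepsilon\to0$. Here $\theta$ is fixed, and the conditions on $\mu_n$ need hold only up to $o(1)$.*

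*Proof.* Estimate each covariance at the first analysis at which it is available, and do not revise it. Draw $U$ uniformly on $(0,1)$. Add $\varepsilon$ to the diagonal of the estimated matrix, and replace each entry $x$ by $\varepsilon^2\lfloor x/\varepsilon^2+U\rfloor$. If the result is not positive definite, stop and accept. Otherwise, compute the information levels and boundaries from the rounded matrix, and apply the rule of Theorem 1 to $X_{j,n}+\varepsilon^{1/2}\zeta$, where $\zeta$ is an independent standard normal vector. Only countably many histories can occur, so this defines a measurable test.

For almost every $U$, the rounded matrix equals, with probability tending to one, the matrix $V^U$ obtained by rounding $V_K+\varepsilon\,\mathrm{Id}$. Rounding changes the latter matrix by at most $m_K\varepsilon^2$ in operator norm. Hence the total variation distance between $N(0,V^U)$ and $N(0,V_K+\varepsilon\,\mathrm{Id})$ tends to zero with $\varepsilon$, uniformly in $U$. Also, for small $\varepsilon$,
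$$
V_K+(\varepsilon/2)\,\mathrm{Id}\ \preceq\ V^U\ \preceq\ V_K+2\varepsilon\,\mathrm{Id}.
$$
By (1), the computed information levels converge to the $\mathcal I_j$, uniformly in $U$. The canonical probabilities then converge as well, because each limiting $B_j$ has a continuous distribution.

Finally, the density of $X_{K,n}-\mu_n+\varepsilon^{1/2}\zeta$ converges pointwise to that of $N(0,V_K+\varepsilon\,\mathrm{Id})$. By Scheffé's lemma, the convergence holds in total variation, which is unaffected by translation by $\mu_n$. An $o(1)$ change in $\mu_n$ is likewise negligible in total variation. Apply Theorem 1 for fixed $U$, and average over $U$. $\square$

## 4 Examples

### 4.1 Preliminaries

Consider a trial of $n$ independent subjects, each with entry time $E\ge0$, treatment $Z\in\{0,1\}$ and event time $T$. Let $\pi=P(Z=1)\in(0,1)$, and assume that $E$ is independent of $(Z,T)$. The analyses occur at times $t_1<\cdots<t_K$, and at analysis $j$ the event time is censored at $t_j-E$. The distribution function of $E$ is continuous and positive on $(0,\infty)$.

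Let $S_z$, $\lambda_z$ and $\Lambda_z$ be the survival, hazard and cumulative hazard functions on treatment $z$, with hazards positive and locally integrable. The statistics below are asymptotically linear, with consistently estimable covariances [7, 20]. Their covariance matrices have positive entries, so $\mathcal I_K<\infty$. Corollary 1 therefore applies whenever $b_1$ has a positive entry.

### 4.2 Monitoring RMST at increasing horizons

At analysis $j$, let the new statistic be $n^{1/2}\widehat\eta_j$, where $\widehat\eta_j$ is the Kaplan–Meier estimator of
$$
\eta_j=\int_0^{L_j}\{S_1(u)-S_0(u)\}\,du,\qquad L_j<t_j .
$$
Tsiatis and Davidian [10] test the hypothesis that all the $\eta_j$ are zero. Consider instead the hypothesis that all are nonpositive.

In their simulation with a delayed effect, $S_0(u)=e^{-u}$, the delay is 0.6 and $(L_1,L_2)=(0.8,1.3)$. The target means are $\int_{0.6}^{L_j}(u-0.6)e^{-u}du$, which are proportional to $(0.0175,\,0.1558)$. Their Table 2 reports scaled variances 0.298 and 0.560 and covariance 0.279. With these values, the independent increments statistic at the second analysis is approximately proportional to
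$$
\widehat\eta_2-0.81\,\widehat\eta_1 .
$$
Suppose that it is used for efficacy monitoring. In the normal limit with means $(-c,0)$, the probability of claiming benefit tends to one as $c\to\infty$, although RMST is improved at neither horizon.

Corollary 1 gives tests that respect the error spending throughout the one-sided null hypothesis, in its limiting sense. They also have at least the power reported by standard software for the information levels (1). At each analysis, $\mathcal I_j^{1/2}$ is at least the noncentrality of the usual RMST statistic.

### 4.3 Monitoring for a survival benefit at any time

Consider the strong null hypothesis $S_1(u)\le S_0(u)$ for all $u$ [11]. Take local alternatives
$$
\lambda_0=\lambda,\qquad \lambda_1=\lambda(1-n^{-1/2}\theta\psi),\qquad\theta>0,
$$
where $\psi$ is bounded. Let $S$ and $\Lambda$ correspond to $\lambda$, and put $w_j(u)=S(u)P(t_j-E\ge u)$.

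In $L^2([0,t_j),w_j\,d\Lambda)$, let $\Gamma_j$ be the closed convex cone of functions $\gamma$ for which $\gamma w_j$ is nonnegative and nonincreasing. Let $\gamma_j$ be the projection of $\psi$ on $\Gamma_j$, and define
$$
\mathcal I_j^*=\pi(1-\pi)\int_0^{t_j}\gamma_j^2\,w_j\,d\Lambda .
$$

As the new statistics at analysis $j$, use the Nelson–Aalen differences $n^{1/2}\{\widehat\Lambda_0(u,t_j)-\widehat\Lambda_1(u,t_j)\}$ at the points $u\in(0,t_j)$ of a finite grid. Their asymptotic means $n^{1/2}\{\Lambda_0(u)-\Lambda_1(u)\}$ are nonpositive under the strong null hypothesis. The corresponding entries of $b_j$ are $\int_0^u\psi\,d\Lambda$.

**Proposition 2.** *(a) Suppose that a test based on the data at $t_j$ has asymptotic level $\alpha$ along every strong null sequence with hazards $\lambda\{1+O(n^{-1/2})\}$. Then its limiting power is at most $\Phi\{\theta(\mathcal I_j^*)^{1/2}-z_\alpha\}$.*

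*(b) Along nested grids that become dense, the information (1) increases to $\mathcal I_j^*$.*

*Proof.* Write $\gamma=\gamma_j$ and $w=w_j$. The function $\min(\gamma,\sup|\psi|)$ belongs to $\Gamma_j$ and is no farther from $\psi$ than $\gamma$ is. Hence $\gamma$ is bounded. The residual $\psi-\gamma$ has nonpositive inner product with every member of $\Gamma_j$. Taking the member $\mathbf 1_{[0,u]}/w$ gives
$$
\int_0^u(\psi-\gamma)\,d\Lambda\le0\qquad(u<t_j). \tag{22}
$$
Set $\gamma=\psi$ on $[t_j,\infty)$, so that (22) holds for all $u$. With $\delta_n=n^{-1/2}\theta$, the hazards
$$
\lambda_0=\lambda(1-\delta_n\pi\gamma),\qquad \lambda_1=\lambda\{1-\delta_n\psi+\delta_n(1-\pi)\gamma\}
$$
then satisfy the strong null hypothesis. By local asymptotic normality for censored data [20, Chapter VIII], the log likelihood ratio of the alternative to this sequence is asymptotically $N(-\sigma^2/2,\sigma^2)$ under the latter, where
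$$
\sigma^2=\theta^2\{(1-\pi)\pi^2+\pi(1-\pi)^2\}\int_0^{t_j}\gamma^2w\,d\Lambda=\theta^2\mathcal I_j^* .
$$
The Neyman–Pearson lemma gives (a). Applying (a) to nonnegative combinations of the statistics shows that $\mathcal I_j\le\mathcal I_j^*$.

A nonnegative combination of the new statistics at analysis $j$ corresponds to a nonnegative, nonincreasing step function $f$ that vanishes near $t_j$. For it, the objective in (1) is
$$
2\int f\psi\,d\Lambda-\frac1{\pi(1-\pi)}\int\frac{f^2}{w}\,d\Lambda .
$$
At $f=\pi(1-\pi)\gamma w$, this expression equals $\mathcal I_j^*$, because $\int(\psi-\gamma)\gamma w\,d\Lambda=0$. Approximate this function from below by step functions on the grids. Dominated convergence gives (b). $\square$

Corollary 1 and Proposition 2 together show that, when $\mathcal I_1^*>0$, canonical designs with information levels $\mathcal I_j^*$ can be matched asymptotically to any accuracy under the strong null hypothesis. These levels cannot be increased. The design hazard $\lambda$ enters the test only through $b_j$, so validity does not depend on its being correct.

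The projection is explicit for a delayed effect. Let $\psi(u)=\mathbf 1(u>\tau)$ with $0<\tau<t_j$. Then
$$
\gamma_j(u)=\min\Big\{1,\frac{w_j(t^*)}{w_j(u)}\Big\},\qquad\text{where}\qquad w_j(t^*)\int_0^{t^*}\frac{d\Lambda}{w_j}=\Lambda(t^*)-\Lambda(\tau).
$$
A solution $t^*\in(\tau,t_j)$ exists by continuity, because the left side is positive at $\tau$ and tends to zero at $t_j$. For this $\gamma_j$, the integral in (22) decreases until $\tau$, returns to zero at $t^*$ and then stays zero. Moreover, $\gamma_jw_j$ is constant on $[0,t^*]$. Thus the residual has nonpositive inner product with $\Gamma_j$ and is orthogonal to $\gamma_j$, which identifies $\gamma_j$ as the projection.

If no subject is censored before $t^*$, then $\gamma_j(u)$ is proportional to $1/\max\{S(u),S(t^*)\}$. This is the weight of the modestly weighted logrank test of Magirr and Burman [11].

## 5 Discussion

Independent increments make boundaries easy to compute, and they allow a trial to be designed from its information levels alone. We have shown that the second benefit extends to all convex hypotheses in the Gaussian limit, including those for which valid statistics with full information cannot have independent increments. The argument rests on the ordering (10): for every requirement, the payoff from continuing lies between those from accepting and rejecting. For this reason the information matrices need to be compared only on concordant vectors, where convexity supplies the inequality.

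The results have limits. The exact rule is obtained by compactness and may be randomized, and its approximation (16) requires multivariate integration. Analysis times may not depend on the observed treatment differences. The converse statements concern the class of all canonical designs and do not rule out improving on a particular design with several analyses. We do not know whether the statistics $Y_j$ of Section 3.1, with efficacy boundaries recalibrated by the method of Slud and Wei [6], always reach the canonical power. If they do, they would give a simple rule for efficacy monitoring.
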